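# Arithmetic Aspects of Abelian Sandpile Models on Rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sandpile group $G$ of an $L_1\times L_2$ rectangle, $L_1\ge L_2$, has a canonical decomposition $Z_{d_1}\times\cdots\times Z_{d_g}$. Dhar, Ruelle, Sen and Verma showed that $g=L$ for the $L\times L$ square, and that $f-1\le g\le L_2$ in general, where $f=\gcd(L_1+1,L_2+1)$. We give an explicit formula for $g$, and for the number of $d_i$ divisible by any given odd prime, with an error $O(f^{1/4}L_1^{1/2}L_2^{1/4})$ that is uniform in the prime. For large $L$, it implies that the $(L+1)\times L$ rectangle has $g=\lceil L/2\rceil$ if $2L+3$ is a prime power, and $g=O(L^{3/4})$ otherwise. When $fL_1^2$ is small compared with $L_2^3$, either $L_2+1$ divides $L_1+1$ and $g=L_2$, or $g$ is at most about $L_2/2$. For $f=1$ we also obtain the $d_i$ themselves, up to a shift $O((L_1L_2)^{2/5})$ of the index.

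## 1. Introduction

Sandpile automata were introduced by Bak, Tang and Wiesenfeld as models of self-organized criticality [1]. The abelian sandpile model (ASM) is the most tractable of them. Its particle addition operators commute, and generate a finite abelian group $G$ which acts simply transitively on the recurrent configurations [2].

The study of $G$ on finite lattices was taken up by Dhar, Ruelle, Sen and Verma [3]. They obtained its canonical decomposition from the toppling matrix, and showed that its rank $g$, the least number of generators, equals $L$ on the $L\times L$ square. For a rectangle they proved

$$f-1\le g\le L_2,\qquad f=\gcd(L_1+1,L_2+1).\tag{1.1}$$

When $f=1$, this leaves every possibility open. Recently, Akyar *et al* [4] have described the $p$-primary parts of $G$. At $p=2$ their answer is a closed formula, of which He [5] has given another proof. At an odd prime it is expressed through the common roots of two Chebyshev polynomials modulo $p$, and the depths to which these roots lift. To obtain the rank, one must still count these roots, for all primes at once.

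The roots correspond to torsion points on a curve in characteristic $p$, as discussed for periodic lattices by Zaidenberg [6]. A theorem of Corvaja and Zannier [7] bounds their number by $O((L_1L_2)^{1/3}+L_1L_2/p)$. This says nothing for $p\le L_1$, and Silverman [8] has shown that finite subfields do produce large common divisors in problems of this kind. We show here that, up to a smaller error, a single finite subfield accounts for all the roots, whatever the size of $p$. This turns (1.1) into an asymptotic formula.

The paper is organized as follows. Section 2 fixes the notation, and section 3 states the formulas for the rank and for the $d_i$. Section 4 contains the main step, which places almost all the common roots in one finite field. In section 5 we deduce the rank formula, and in section 6 we apply it to rectangles of large rank. Section 7 treats the $d_i$, and section 8 indicates what remains open. Two counting arguments are deferred to appendices A and B.

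## 2. Preliminaries and notation

We consider the ASM on an $L_1\times L_2$ rectangle with open boundaries. The toppling matrix $\Delta$ is the discrete Laplacian, and $G$ is its cokernel. We put

$$m=L_1+1,\qquad n=L_2+1,\qquad m\ge n,\qquad f=\gcd(m,n).$$

In $G=Z_{d_1}\times\cdots\times Z_{d_g}$, each $d_{i+1}$ divides $d_i$, and we set $d_i=1$ for $i>g$. If $r_p$ is the number of $d_i$ divisible by the prime $p$, then $g=\max_p r_p$. The constants in $O(\cdot)$ are absolute unless a subscript says otherwise.

Define monic integer polynomials $P_j$ by

$$P_j(u+u^{-1})=\frac{u^j-u^{-j}}{u-u^{-1}}.$$

Let $x$ denote the adjacency matrix of a chain of $m-1$ sites. Then $P_j(x)$ maps the first site to the $j$-th, and $P_m(x)=0$. Using this in both directions, $\Delta$ becomes multiplication by $4-x-y$ in $\mathbb Z[x,y]/(P_m(x),P_n(y))$. This gives the known presentation [3,4]

$$G\simeq\mathbb Z[x]/(P_m(x),P_n(4-x)),\tag{2.1}$$

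so that $r_p$ is the degree of the gcd of $P_m(x)$ and $P_n(4-x)$ modulo $p$. Modulo 2 we have $P_n(4-x)=P_n(x)$, and Euclid's algorithm on the indices gives $(P_m,P_n)=(P_f)$. Thus

$$r_2=f-1.\tag{2.2}$$

Now let $p$ be odd, and let $\Omega$ be an algebraic closure of $\mathbb F_p$. Write $m=p^am'$ and $n=p^bn'$ with $p\nmid m'n'$. Let $\pi_p=p^{\min(a,b)}$ be the $p$-part of $f$. The definition of $P_m$ gives

$$P_m(x)=P_{m'}(x)^{p^a}\,(x^2-4)^{(p^a-1)/2}\pmod p.\tag{2.3}$$

The roots of $P_{m'}$ are simple, and are the $u+u^{-1}$ with $u^{2m'}=1$, $u\ne\pm1$. We therefore introduce

$$\mathcal Z=\{x\in\Omega\setminus\{2,-2,6\}:\ x=u+u^{-1},\ 4-x=v+v^{-1},\ u^{2m'}=v^{2n'}=1\}.\tag{2.4}$$

Each element of $\mathcal Z$ contributes $\pi_p$ to the degree of the gcd. Each of the three excluded values contributes at most $\pi_p$. Hence

$$r_p=\pi_p|\mathcal Z|+O(\pi_p).\tag{2.5}$$

## 3. The structure of $G$ for a rectangular lattice

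The $4\times3$ rectangle already shows what is missing from the lower bound (1.1). Here $f=1$, but modulo 3 we have

$$P_5(x)=(x^2+x+2)(x^2+2x+2),\qquad P_4(4-x)=(1-x)(x^2+x+2),$$

so that $r_3=2$. The common roots lie in $\mathbb F_9$, and they occur because $2m=9+1$ and $2n=9-1$.

To measure such coincidences in general, let $q$ be an odd prime power. For $\varepsilon,\eta=\pm1$, put

$$M_\varepsilon=\gcd(2m,q-\varepsilon),\qquad N_\eta=\gcd(2n,q-\eta).$$

Let $c_{\varepsilon\eta}=1+\varepsilon$ if $(q-\varepsilon)/M_\varepsilon$ and $(q-\eta)/N_\eta$ are both even, and $c_{\varepsilon\eta}=1$ otherwise. We define

$$R(q)=\frac1{4q}\sum_{\varepsilon,\eta=\pm1}c_{\varepsilon\eta}M_\varepsilon N_\eta,\qquad R_p=\max_{h\ge1}R(p^h).\tag{3.1}$$

Since $R(q)\le8mn/q$, only the prime powers $q\le mn$ matter below.

Our main result is that *for every rectangle and every odd prime $p$,*

$$r_p=\pi_pR_p+O(\pi_p^{1/4}m^{1/2}n^{1/4}).\tag{3.2}$$

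Let $f_*=\max_{p\text{ odd}}\pi_p\le f$. By (2.2), it follows that

$$g=\max\Big(f-1,\ \max_{p\text{ odd}}\pi_pR_p\Big)+O(f_*^{1/4}m^{1/2}n^{1/4}).\tag{3.3}$$

The error is $o(L_2)$ whenever $f_*m^2=o(n^3)$. For bounded aspect ratio, this can fail only if some $\pi_p$ is comparable with $n$. In that case $m'$ and $n'$ are bounded, and (2.3) gives $r_p$ exactly from a rectangle of bounded size.

We also determine the orders of almost all the cyclic factors. Let $v_p$ be the $p$-adic valuation. *If $p\nmid2f$, the $p$-primary part of $G$ is*

$$(Z_{p^{1+v_p(mn)}})^{s_p}\times G',\qquad s_p=R_p+O((mn)^{2/5}),\qquad \operatorname{rank}G'=O((mn)^{2/5}).\tag{3.4}$$

For $f=1$ this describes the canonical decomposition. For $i\ge1$, define

$$\delta_i=\prod_{p\text{ odd},\ R_p\ge i}p^{\,1+v_p(mn)}.$$

*There is an absolute constant $C$ such that, for $f=1$ and $D=\lceil C(mn)^{2/5}\rceil$,*

$$\delta_{i+D}\mid d_i\mid\delta_{i-D}\qquad\text{for all }i>D.\tag{3.5}$$

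## 4. Common roots and finite fields

Let $p$ be odd, and let $M\ge N$ be positive integers prime to $p$. Let $\mathcal Z$ be defined by (2.4) with $M,N$ in place of $2m',2n'$. The substitution $x\to4-x$ exchanges the two exponents, so their order is no restriction. We shall prove the following alternative, in which

$$B=6M^{1/2}N^{1/4}.\tag{4.1}$$

*Either $|\mathcal Z|\le17B$, or there is a power $q\le9MN/B$ of $p$ such that all but at most $B$ elements of $\mathcal Z$ lie in $\mathbb F_q$.*

We begin with an auxiliary function, following Stepanov [9] and Heath-Brown and Konyagin [10]. In small characteristic this function may vanish identically. We then use the principle, familiar from Wronskian arguments [7,11], that a relation stable under many derivatives is a relation between $q$-th powers. The main work is to show that this relation comes from the Frobenius map of $\mathbb F_q$.

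Since $|\mathcal Z|\le N$, we may assume $N\ge B$. Put

$$I=2\lceil N/B\rceil,\qquad J=2\lceil M/B\rceil,\qquad A=IJ/4.$$

Using $B^4=1296M^2N$, we find

$$I\le J,\qquad IM,\ JN\le\frac{4MN}B,\qquad \frac{MN}{B^2}\le A\le\frac{4MN}{B^2},\qquad AJ\le\frac B{81}.\tag{4.2}$$

**The curve.** Let $K=\Omega(t)$ and $\iota^2=-1$. We use the parametrization by discrete exponentials (see [12], and compare [5]):

$$z=\frac{t+1}{t-1},\qquad w=\frac{t+\iota}{t-\iota},\qquad u=zw,\qquad v=z/w.$$

One checks directly that

$$u+u^{-1}+v+v^{-1}=(z+z^{-1})(w+w^{-1})=4.\tag{4.3}$$

The zeros and poles of $z$ and $w$ form the set $S=\{\pm1,\pm\iota\}$. The function $u$ has degree 2 and vanishes at $-1$ and $-\iota$, where $v$ takes the values $0$ and $\infty$. So $v\notin\Omega(u)$, and $K=\Omega(u,v)$.

Put $x=u+u^{-1}$, $U=u^M$ and $V=v^N$. For each element of $\mathcal Z$, choose a point $t_0$ at which $x$ takes this value. We call these the marked points. They are distinct, they lie in $\Omega\setminus S$, and $U=V=1$ at each of them.

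For $(i,j)\ne(0,0)$, the function $U^iV^j=z^{Mi+Nj}w^{Mi-Nj}$ has degree

$$\deg U^iV^j=2\max(M|i|,N|j|).\tag{4.4}$$

Any nonzero polynomial relation between $t$ and $U^iV^j$ therefore has at least this degree in $t$.

**The auxiliary function.** Let $s=t^4-1$, and let $\tau$ be an indeterminate. For $\Phi\in\Omega[t,X,Y]$, define $\Phi_l$ by

$$\Phi\Big(t+s\tau,\ \frac{U(t+s\tau)}{U(t)}X,\ \frac{V(t+s\tau)}{V(t)}Y\Big)=\sum_{l\ge0}\tau^l\,\Phi_l(t,X,Y).\tag{4.5}$$

The two ratios are products of integer powers of the expressions $1+\tau s/(t-c)$, $c\in S$. So $\Phi_l$ is a polynomial with $\deg_t\Phi_l\le\deg_t\Phi+3l$, and it involves only those monomials in $X,Y$ which occur in $\Phi$. For $\phi(t)=\Phi(t,U,V)$, we have

$$\phi(t+s\tau)=\sum_l\tau^l\,\Phi_l(t,U,V).$$

We look for $\Phi\neq0$, of degrees at most $A,I,J$ in $t,X,Y$, such that $\Phi_l(t,1,1)=0$ for all $l<A$. There are more than $4A(A+1)$ unknown coefficients, and only $\sum_{l<A}(A+3l+1)<4A(A+1)$ linear conditions. So $\Phi$ exists, and $\phi$ vanishes to order at least $A$ at every marked point. If $\phi\ne0$, counting its poles gives

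$$A|\mathcal Z|\le A+2IM+2JN\le A(1+16B),$$

which is the first alternative.

**A relation between $q$-th powers.** Suppose from now on that $\phi=0$. Let $\Psi$ be an irreducible factor of $\Phi$ with $\Psi(t,U,V)=0$. The exponents $(i,j)$ of its monomials $X^iY^j$ do not lie on a line, since (4.4) would then give $A\ge2N$. In particular $\Psi$ involves $Y$. By (4.5), $\Psi_l(t,U,V)=0$ for every $l$.

We claim that $\Psi$ divides $\Psi_l$ for $l\le\ell=\lfloor B/12\rfloor$. Otherwise their resultant with respect to $Y$ is a nonzero relation between $t$ and $U$. Its degree in $t$ is at most

$$J(2A+3l)\le\frac{2B}{81}+M<2M,$$

contradicting (4.4). Comparing degrees in $X$ and $Y$, we see that $\Psi_l/\Psi$ is a polynomial in $t$ alone.

Divide $\Psi$ by one of its terms $\psi_0(t)X^{i_0}Y^{j_0}$, and write the result as

$$\sum_{e=(i,j)\in\Sigma}h_e(t)X^iY^j.\tag{4.6}$$

Here $0\in\Sigma$, $h_0=1$, $|i|\le I$ and $|j|\le J$. Each $h_e=\psi_e/\psi_0$ is a quotient of nonzero polynomials of degree at most $A$. Put $\rho_e=h_eU^iV^j$, so that $\sum_e\rho_e=0$.

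By the claim, replacing $t$ by $t+s\tau$ multiplies all terms of $\Psi(t,U,V)$ by the same series, modulo $\tau^{\ell+1}$. Hence

$$\rho_e(t+s\tau)\equiv\rho_e(t)\pmod{\tau^{\ell+1}}.\tag{4.7}$$

For $e\ne0$ the function $\rho_e$ is not constant, by (4.4). Let $q$ be the largest power of $p$ such that every $\rho_e$ lies in the field $K^q$ of $q$-th powers. Some $\rho_e$ is then the $q$-th power of a function with nonzero derivative, so its expansion has a nonzero term in $\tau^q$. From (4.7), and from $q\le\deg\rho_e\le A+8MN/B$, we obtain

$$B/12<q\le9MN/B.\tag{4.8}$$

**The exponents are linear.** At any point of the projective line, the order of $h_e$ is at most $A<q/2$ in absolute value. It is also congruent modulo $q$ to the order of $U^{-i}V^{-j}$. This forces $h_e=\gamma_ez^{\alpha_e}w^{\beta_e}$, with $\gamma_e\in\Omega^*$, $|\alpha_e|,|\beta_e|\le A$, and

$$\alpha_e+\beta_e\equiv-2Mi,\qquad\alpha_e-\beta_e\equiv-2Nj\pmod q.$$

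For $e,e'\in\Sigma$, the integer $i'(\alpha_e+\beta_e)-i(\alpha_{e'}+\beta_{e'})$ is divisible by $q$. Its absolute value is at most

$$4AJ\le4B/81<q,\tag{4.9}$$

so it is zero. The same argument applies to $j$ and $\alpha_e-\beta_e$. There are thus rational numbers $\kappa_1,\kappa_2$, of absolute value at most $A$, such that

$$\alpha_e=\kappa_1i+\kappa_2j,\qquad\beta_e=\kappa_1i-\kappa_2j.$$

Neither is zero. For instance, $\kappa_1=0$ would make every $i$ divisible by $q>I$, and hence zero. Since $A<N$, the numbers $M+\kappa_1$ and $N+\kappa_2$ are also nonzero.

Let $\Gamma$ be the lattice, of rank 2, generated by $\Sigma$. We obtain two injective homomorphisms from $\Gamma$ to the group generated by $z$ and $w$:

$$\nu(e)=z^{\kappa_1i+\kappa_2j}w^{\kappa_1i-\kappa_2j},\qquad\mu(e)=\nu(e)U^iV^j.$$

If $\Psi(t,1,1)\ne0$, every marked point is a root of this polynomial, and $|\mathcal Z|\le A$. We may therefore assume $\Psi(t,1,1)=0$, and then

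$$\sum_e\gamma_e\,\nu(e)=0,\qquad\sum_e\gamma_e\,\mu(e)=0.\tag{4.10}$$

**The Frobenius map.** Let $F=\sum_e\gamma_e[e]$ in the Laurent polynomial ring $\Omega[\Gamma]$. The substitution $[e]\mapsto\nu(e)X^iY^j$ takes nonunits to nonunits. It takes $F$ to (4.6), which is irreducible in $K[X^{\pm1},Y^{\pm1}]$. So $F=0$ is an irreducible, reduced curve $\mathcal Y$ in a two-dimensional torus. By (4.10), both $\nu$ and $\mu$ are nonconstant maps from $\mathbb P^1\setminus S$ to $\mathcal Y$.

We need one fact about monomials. Let $\Lambda$ be a rank 2 group of monomials in $z,w$, and let $q_0$ be the largest power of $p$ with $\Lambda\subset K^{q_0}$. Then $\Omega(\Lambda)=K^{q_0}$. To see this, take roots to reduce to $q_0=1$, so that $K/\Omega(\Lambda)$ is separable. As $\Lambda$ contains nontrivial powers of $z$ and of $w$, any embedding of $K$ over $\Omega(\Lambda)$ multiplies $z$ and $w$ by constants. It is thus given by a Möbius map fixing the four points of $S$, and is the identity.

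For $\mu(\Gamma)$ we have $q_0=q$. For $\nu(\Gamma)$ we have $q_0=1$. Indeed, if all $\nu(e)$ were $p$-th powers, so would be all $U^iV^j$. Then $p$ would divide all $i$ and $j$, and (4.6) would be a $p$-th power.

Thus $\nu$ is birational onto $\mathcal Y$, and $\mu=\nu\circ\sigma$ for a rational function $\sigma(t)$ of degree $q$. Choose $d\ge1$ with $(d,0),(0,d)\in\Gamma$. Evaluating at $(d,0)$ gives

$$(u\circ\sigma)^{\kappa_1d}=u^{(M+\kappa_1)d}.$$

Comparison of degrees shows that $M+\kappa_1=\pm q\kappa_1$. Hence $u\circ\sigma=\zeta u^{\pm q}$ for a constant $\zeta$, and likewise $v\circ\sigma=\zeta'v^{\pm q}$.

These two functions satisfy (4.3). Taking $q$-th roots, we get

$$c\,u+(c\,u)^{-1}+c'v+(c'v)^{-1}=4,$$

where $c^{\pm q}=\zeta$ and $c'^{\pm q}=\zeta'$. But $v$ has only one monic quadratic equation over $\Omega(u)$. Comparison with (4.3) gives $c'=1$, and then $c=1$. Therefore

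$$u\circ\sigma=u^{\pm q},\qquad x\circ\sigma=x^q.\tag{4.11}$$

At a marked point we have $U=V=1$, so $\nu(\sigma(t_0))=\mu(t_0)=\nu(t_0)$. If this point of $\mathcal Y$ is smooth, it has only one preimage under $\nu$. Then $\sigma(t_0)=t_0$, and (4.11) shows that $x(t_0)\in\mathbb F_q$.

It remains to count the marked points with singular image. The logarithmic derivatives of $F$ are the sums $\sum_e\theta(e)\gamma_e[e]$, with $\theta:\Gamma\to\Omega$ additive. All of them vanish at the singular points, and at least one does not vanish identically on $\mathcal Y$. Its pullback by $\nu$ is $\psi_0^{-1}\sum_e\theta(e)\psi_e$, whose numerator has degree at most $A$. There are thus at most $A\le B$ such marked points. With (4.8), this completes the proof.

## 5. Proof of the rank formula

We return to the set (2.4). Let $M$ and $N$ be the larger and the smaller of $2m'$ and $2n'$, and put $E=M^{1/2}N^{1/4}$. Appendix A shows that, for every power $q$ of $p$,

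$$|\mathcal Z\cap\mathbb F_q|=R(q)+O(\sqrt q).\tag{5.1}$$

Note that $E^3\ge MN$. If $q\le2MN/E$, the error in (5.1) is therefore $O(E)$. If $q>2MN/E$, then $R(q)\le2MN/q<E$. Together these give $|\mathcal Z|\ge R_p-O(E)$.

Conversely, section 4 shows that either $|\mathcal Z|=O(E)$, or $|\mathcal Z|=|\mathcal Z\cap\mathbb F_q|+O(E)$ for some $q\le2MN/E$. In both cases $|\mathcal Z|\le R_p+O(E)$. Hence

$$|\mathcal Z|=R_p+O(E).\tag{5.2}$$

Finally $M\le2m/\pi_p$ and $N\le2n/\pi_p$. Substituting (5.2) in (2.5) gives (3.2), and hence (3.3).

## 6. Rectangles of large rank

We first ask when the upper bound in (1.1) is attained. It is attained if $n\mid m$. We claim that *if $n\nmid m$, then*

$$g\le\tfrac12L_2+O(f_*^{1/4}m^{1/2}n^{1/4}).\tag{6.1}$$

In particular, there is an absolute $c>0$ such that, for $f_*m^2\le cn^3$, *the rank equals $L_2$ if and only if $L_2+1$ divides $L_1+1$.*

To prove (6.1), note that $\gcd(M_+,M_-)=2$, so that $M_+M_-$ divides $4m'$. One of $M_\pm$ is thus at most $2\sqrt{m'}$. Also $c_{\varepsilon\eta}M_\varepsilon\le q+1$ always. Similarly $N_+N_-\le4n'$ and $N_\pm\ge2$, which gives $N_++N_-\le2n'+2$. Since moreover $N_++N_-\le2q$, we have

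$$R(q)\le\frac{(N_++N_-)(q+1+4\sqrt{m'})}{4q}\le\frac{n'}2+O(\sqrt{m'}).$$

Now (3.2) bounds $r_p$ as required for odd $p$, while $r_2=f-1<n/2$. This proves (6.1).

Some dependence on $f_*$ is unavoidable. For $m=3^{a+1}$ and $n=2\cdot3^a$, Eq. (2.3) gives $r_3=(3^{a+1}-1)/2$, which is about $3L_2/4$.

Next we consider rectangles which are nearly square. Fix $k\ge1$, and let $m=n+k$. *If $k\mid n$ and $2n/k+1$ is a power of a prime $p$, then*

$$g=\frac{\pi_p\,n}{2k}+O_k(n^{3/4}).\tag{6.2}$$

*In all other cases $g=O_k(n^{3/4})$.*

Here $f\le k$, so by (3.3) it suffices to find the $q$ with $R(q)\ge n^{3/4}$, for $n$ large. For such a $q$, some pair of signs has $M_\varepsilon N_\eta\ge qn^{3/4}/2$. Write

$$M_\varepsilon=\frac{2m}\alpha=\frac{q-\varepsilon}\lambda,\qquad N_\eta=\frac{2n}\beta=\frac{q-\eta}{\lambda'}.$$

Then $\alpha\beta=O(n^{5/4}/q)$ and $\lambda\lambda'=O(q/n^{3/4})$, so that $\alpha\beta\lambda\lambda'=O(\sqrt n)$. Eliminating $q$ gives

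$$2n(\beta\lambda-\alpha\lambda')=(\eta-\varepsilon)\alpha\beta-2k\beta\lambda.$$

The right side is $O_k(\sqrt n)$, so both sides vanish. This forces $\eta=1$, $\varepsilon=-1$ and $\alpha=k\lambda$. Hence $q=2n/k+1$, and $k\mid n$ because $q$ is odd. Conversely, for this $q$ we have $M_-=q+1$, $N_+=q-1$ and $M_+,N_-\le2k$. So $R(q)=n/2k+O_k(1)$, and (6.2) follows.

For $k=1$ the rank can be given exactly. Let $L_2=L$, and let $q=2L+3$ be a power of $p$. Denote the quadratic character of $\mathbb F_q$ by $\chi$. The roots of $P_m(x)$ are the $x\in\mathbb F_q$ with $\chi(x^2-4)=-1$. Those of $P_n(4-x)$ are the $x\in\mathbb F_q$ with $\chi((x-2)(x-6))=1$. All are simple, so

$$4r_p=\sum_{x\ne2,-2,6}\big[1-\chi((x-2)(x+2))\big]\big[1+\chi((x-2)(x-6))\big].$$

The two terms linear in $\chi$ cancel under $x\to4-x$. The remaining character sum is $\sum_{x\ne2}\chi((x+2)(x-6))=-1-\chi(-1)$. Thus $4r_p=q-2+\chi(-1)$, that is, $r_p=\lceil L/2\rceil$. We have seen that every other prime contributes $O(L^{3/4})$. *For the $(L+1)\times L$ rectangle with $L$ large, we conclude that*

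$$g=\begin{cases}\lceil L/2\rceil&\text{if }2L+3\text{ is a prime power},\\ O(L^{3/4})&\text{otherwise.}\end{cases}\tag{6.3}$$

In particular, the constant $\frac12$ in (6.1) cannot be lowered.

## 7. The orders of the cyclic factors

We now prove (3.4) and (3.5). Let $p\nmid2f$. The ordering of the sides plays no role here, so we may suppose $p\nmid n$ and $m=p^am'$. The local description below, including the polynomial (7.2), is essentially that of Akyar *et al* [4]. We rederive what we need, and then count the exceptional factors.

Let $\mathcal O$ be the ring of Witt vectors of $\Omega$. It is a complete discrete valuation ring with uniformizer $p$, so tensoring with $\mathcal O$ preserves the exponents of the cyclic $p$-primary factors. Denote Teichmüller lifts by tildes. The roots $\tilde y=\tilde v+\tilde v^{-1}$ of $P_n$ are distinct modulo $p$, and (2.1) gives

$$G\otimes\mathcal O\simeq\bigoplus_{\tilde y}\mathcal O/(P_m(4-\tilde y)).$$

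Let $x$ be the reduction of $4-\tilde y$. It is never $2$ or $6$, and we set aside the summand with $x=-2$, if there is one.

For the other summands, write $4-\tilde y=\omega+\omega^{-1}$, with $\omega=\tilde u\omega_1$ and $\omega_1\equiv1\pmod p$. Up to a unit, $P_m(4-\tilde y)$ equals $\omega^{2m}-1$. This is a unit unless $x\in\mathcal Z$, and in that case its valuation is $a+v_p(\omega_1-1)$. Put $\tilde x=\tilde u+\tilde u^{-1}$. Since $\omega+\omega^{-1}-\tilde x=(\omega-\tilde u)(1-1/\omega\tilde u)$ and the last factor is a unit, the summand has exponent

$$a+v_p(4-\tilde x-\tilde y).\tag{7.1}$$

This equals $a+1$ unless $\tilde x+\tilde y\equiv4\pmod{p^2}$. In the latter case we call $x$ exceptional.

Let $C_p$ be the integer polynomial with $C_p(u+u^{-1})=u^p+u^{-p}$. As $C_p(x)\equiv x^p\pmod p$, the polynomial

$$H(x)=\frac{C_p(x)+C_p(4-x)-4}{p}\tag{7.2}$$

has integer coefficients and degree less than $p$. The Frobenius automorphism of $\mathcal O$ sends $\tilde x,\tilde y$ to $C_p(\tilde x),C_p(\tilde y)$. Applying it to $\tilde x+\tilde y\equiv4\pmod{p^2}$ shows that every exceptional $x$ is a root of $H$ modulo $p$. Appendix B shows that $H$ is nonzero modulo $p$, and that it has $O(p^{2/3})$ roots in $\mathbb F_p$.

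Take $M,N,E$ as in section 5. If $M>N^{3/2}$, then $|\mathcal Z|$ and $R_p$ are both $O(N)=O((MN)^{2/5})$, and (3.4) is immediate. Otherwise $E\le(MN)^{2/5}$. By (5.2), it is then enough to show that there are $O((MN)^{2/5})$ exceptional roots. Section 4 leaves three cases.

(i) If $|\mathcal Z|=O(E)$, there is nothing to prove.

(ii) If the field $\mathbb F_q$ has $q\ge p^2$, the number of exceptional roots is less than $p\le\sqrt q=O(E)$.

(iii) If $q=p$, their number is $O(E+p^{2/3})$ by appendix B. It is also $O(E+MN/p)$, by (5.1). The smaller of $p^{2/3}$ and $MN/p$ is at most $(MN)^{2/5}$.

This proves (3.4).

If $f=1$, then $|G|$ is odd by (2.2), and (3.4) applies to every odd prime. Take $D$ larger than the sum of its two error terms. If $R_p\ge i+D$, then $s_p\ge i$, so $p^{1+v_p(mn)}$ divides $d_i$. Conversely, for $i>D$ we have $v_p(d_i)\le1+v_p(mn)$, and $p\mid d_i$ implies $R_p\ge i-D$. This proves (3.5).

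As an example, take the $(L+1)\times L$ rectangle with $2L+3=p^h$ and $L$ large. Then $d_i=p$ for $C'L^{4/5}<i\le\lceil L/2\rceil$, with $C'$ absolute, and $d_i=1$ for all larger $i$.

## 8. Some related problems

We mention two limitations of these results.

QUESTION 1. Can the error in (5.2) be reduced to $O((MN)^{1/3})$? The auxiliary function of section 4 would allow this. The larger value (4.1) is needed only for the inequality (4.9), which makes the exponents linear. A positive answer would extend the useful range of (3.3), for bounded $f_*$, from $L_1=o(L_2^{3/2})$ to $L_1=o(L_2^2)$.

QUESTION 2. Our formulas say nothing about strips of fixed width, or about the first $D$ of the $d_i$. For $L_2=2$, the rank is 1 exactly when the terms of two binary recurrent sequences are coprime [3, Appendix A]. Whether this happens infinitely often is a problem of the type raised by Ailon and Rudnick [13], which the present method does not reach.

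## Appendix A

In this appendix we prove (5.1). We use the Hasse–Weil bound: a smooth, projective, absolutely irreducible curve of genus $\gamma$ over $\mathbb F_q$ has $q+1$ rational points, with an error at most $2\gamma\sqrt q$ [14].

An element $x\in\mathbb F_q\setminus\{2,-2,6\}$ determines signs $\varepsilon,\eta$ by $u^q=u^\varepsilon$ and $v^q=v^\eta$. Let $Z_{\varepsilon\eta}$ be the number of elements of $\mathcal Z\cap\mathbb F_q$ with given signs, and put

$$\lambda=(q-\varepsilon)/M_\varepsilon,\qquad\lambda'=(q-\eta)/N_\eta.$$

Let $T_\varepsilon$ be the one-dimensional torus over $\mathbb F_q$ whose rational points are the $(q-\varepsilon)$-th roots of unity. It is split for $\varepsilon=1$, and is the norm one torus for $\varepsilon=-1$. The condition $x\in\mathcal Z$ says that $u$ is a $\lambda$-th power in $T_\varepsilon(\mathbb F_q)$, and that $v$ is a $\lambda'$-th power in $T_\eta(\mathbb F_q)$. Hence the curve

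$$\alpha^\lambda+\alpha^{-\lambda}+\beta^{\lambda'}+\beta^{-\lambda'}=4,\qquad(\alpha,\beta)\in T_\varepsilon\times T_\eta,\tag{A1}$$

has $4\lambda\lambda'Z_{\varepsilon\eta}+O(\lambda\lambda')$ rational points.

Over $\Omega$, it is an unramified cover of degree $\lambda\lambda'$ of the curve (4.3). Since $u=zw$ and $v=z/w$, the radical $u^{i/\lambda}v^{j/\lambda'}$ lies in $K$ exactly when $i/\lambda\pm j/\lambda'$ are both integers. By Kummer theory, (A1) is absolutely irreducible unless $\lambda$ and $\lambda'$ are both even, in which case it has two components.

The smooth model of each component is a tame cover of $\mathbb P^1$, of degree at most $\lambda\lambda'$, branched only over $S$. Its genus is therefore $O(\lambda\lambda')$, and passing to it changes the number of points by $O(\lambda\lambda')$. So each component defined over $\mathbb F_q$ has $q+O(\lambda\lambda'\sqrt q)$ rational points.

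Suppose that $\lambda$ and $\lambda'$ are both even. As $M_\varepsilon$ and $N_\eta$ are even, we have $q\equiv\varepsilon\equiv\eta\pmod4$. Eq. (A1) now reads

$$(\alpha^{\lambda/2}-\alpha^{-\lambda/2})^2+(\beta^{\lambda'/2}-\beta^{-\lambda'/2})^2=0.$$

The ratio of the two brackets is defined over $\mathbb F_q$, because $\varepsilon=\eta$. It equals $\iota$ on one component and $-\iota$ on the other. If $\varepsilon=1$, then $\iota\in\mathbb F_q$, and both components are defined over $\mathbb F_q$. If $\varepsilon=-1$, the only rational points lie over $u=v=1$.

In every case, (A1) has $c_{\varepsilon\eta}q+O(\lambda\lambda'\sqrt q)$ rational points. Thus

$$Z_{\varepsilon\eta}=\frac{c_{\varepsilon\eta}M_\varepsilon N_\eta}{4q}+O(\sqrt q),$$

and summing over the signs gives (5.1).

## Appendix B

Here we count the roots of $H$ modulo $p$. The argument adapts that of Mit'kin [15] and Heath-Brown [16] for the truncated logarithm.

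Since $C_p'=pP_p$, Eq. (2.3) gives, modulo $p$,

$$H'=\xi_1-\xi_2,\qquad\xi_1=(x^2-4)^{(p-1)/2},\qquad\xi_2=((x-2)(x-6))^{(p-1)/2}.$$

In particular $H'(6)\ne0$, so $H\neq0$. The derivation $\mathcal D=(x-2)(x+2)(x-6)\,d/dx$ kills $x^p$ and satisfies

$$\mathcal D\xi_1=-x(x-6)\xi_1,\qquad\mathcal D\xi_2=-(x-4)(x+2)\xi_2.$$

We may assume that $p$ is large. Put $\ell=\lfloor(p/17)^{1/3}\rfloor$ and $T=\lfloor\ell^2/24\rfloor$, and consider

$$\Theta=\sum_{0\le i<\ell^2}\ \sum_{0\le j,r<\ell}c_{ijr}\,x^ix^{pj}H^r.$$

At a root of $H$ in $\mathbb F_p\setminus\{2,-2,6\}$, we have $x^p=x$, $H=0$ and $\xi_1,\xi_2=\pm1$. The value of $\mathcal D^l\Theta$ there is thus given by one of four polynomials in $x$. These have degree less than $\ell^2+\ell+3l$, and their coefficients are linear in the $c_{ijr}$.

Requiring all four to vanish for $l<T$ imposes at most $4T(\ell^2+\ell+3T)<\ell^4$ conditions. So there is a solution with the $c_{ijr}$ not all zero. As $T<p$, the polynomial $\Theta$ then vanishes to order $T$ at each of these roots. Its degree is at most $3p\ell$. If $\Theta\ne0$, the number of roots is therefore at most $3+3p\ell/T=O(p^{2/3})$.

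Suppose that $\Theta=0$. We use the parametrization of section 4. Choose $t_1\in\Omega\setminus S$ with $x_1=x(t_1)\notin\{2,-2,6\}$, and expand $\Theta$ in powers of $x^p-x_1^p$. The first coefficient which is nonzero as a polynomial in $x$ and $H$ must vanish to order $p$ at $x_1$. After substituting $x=x(t)$ and clearing denominators, we obtain a nonzero polynomial $Q(t,Y)$, of degrees at most $4\ell^2$ and $\ell$, such that $Q(t,H)$ vanishes to order $p$ at $t_1$.

Now

$$dH=(u-u^{-1})^p\frac{du}u+(v-v^{-1})^p\frac{dv}v.$$

Modulo $(t-t_1)^p$, the derivative $dH/dt$ therefore equals $\omega=c_1u'/u+c_2v'/v$, with nonzero constants $c_1,c_2$. The residues $\pm c_1\pm c_2$ of $\omega$ are not all zero. The derivation $\partial=(t^4-1)(\partial_t+\omega\,\partial_Y)$ preserves $\Omega[t,Y]$, and raises the degree in $t$ by at most 3.

Let $Q_1$ be an irreducible factor of $Q$, of degrees $i$ in $t$ and $r$ in $Y$. Let $o$ be the order of $Q_1(t,H)$ at $t_1$. If $r=0$, then $o\le i$.

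If $r\ge1$, then $Q_1$ does not divide $\partial Q_1$. Otherwise its monic form $Y^r+\gamma(t)Y^{r-1}+\cdots$ would be killed by $\partial$, giving $\gamma'+r\omega=0$. This is impossible, because $0<r<p$ and a derivative has no residues. The resultant of $Q_1$ and $\partial Q_1$ with respect to $Y$ is thus a nonzero polynomial in $t$, of degree at most $r(2i+3)<p$. It vanishes at $t_1$ to order at least $\min(o-1,p)$. Hence $o\le r(2i+4)$.

Summing over the factors, the order of $Q(t,H)$ at $t_1$ is at most

$$4\ell^2+\ell(8\ell^2+4)\le16\ell^3<p.$$

This contradiction shows that $\Theta\ne0$.
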